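# The Lagrange–Dirichlet theorem for spherical motions of unbounded inviscid fluids and elastic solids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spherically symmetric motions of an unbounded compressible medium made of finitely many fluid or elastic layers with free interfaces. There is no viscosity, and the equilibrium may be far from uniform. Examples include the two-phase compressible Euler equations for a bubble or a drop, the Bonnor–Ebert sphere, and a solid with a cavity.

We prove that every strict local minimum of the potential energy, degenerate or not, is nonlinearly stable. A perturbation of size $\epsilon$ stays smooth and small up to time $\exp(\kappa/\epsilon)$. It does so for all time if the material at infinity satisfies the null condition, whatever the inner layers are. Otherwise the exponential lifespan is optimal. An equilibrium whose second variation takes a negative value is nonlinearly unstable.

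The proof develops an idea that Zou introduced for a bubble of uniform pressure. A Keel–Smith–Sogge estimate reduces all derivatives to a lowest-order term, which is then bounded along characteristics. Here that term is the acceleration. It is controlled by a nonlinear pressure built from the static solutions near infinity, so no information on resonances is needed.

## 1. Introduction

### 1.1. Equations governing a layered medium

Label each particle by its distance $y$ from the center at equilibrium, and let $y+\eta(t,y)$ be its distance at time $t$. The medium fills $y>y_0\ge0$ and is divided into layers by the spheres $y_1<\dots<y_n$. If $y_0>0$, there is a cavity. Sums over $i$ run over the positive $y_i$. We write $[g]_i=g(y_i+)-g(y_i-)$, with $g=0$ in the cavity.

The kinetic and potential energies per unit solid angle are
$$
\frac12\int m(y)\eta_t^2\,y^2dy,\qquad \mathcal V=\int W\Big(y,\eta_y,\frac\eta y\Big)y^2dy+\sum_iS_i(\eta(y_i)).
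$$
Here $m$ is the equilibrium density, and $W=W(y,\alpha,\beta)$ and $S_i$ are normalized by $W(y,0,0)=S_i(0)=0$. The displacement is continuous across the interfaces and satisfies
$$
m\eta_{tt}=y^{-2}\partial_y(y^2W_\alpha)-y^{-1}W_\beta,\qquad [y^2W_\alpha]_i=S_i'(\eta). \tag{1.1}
$$
We call $w(\alpha,\beta)$ *isotropic* if $w_\beta=2w_\alpha$ on $\alpha=\beta$. Every symmetric function of the stretches $(1+\alpha,1+\beta,1+\beta)$ has this property. Our standing assumptions are the following.

* **(H1)** $m$ and $W$ are smooth on each closed layer for small $(\alpha,\beta)$, and the $S_i$ are smooth. Moreover $m>0$, $W_{\alpha\alpha}>0$, and $\eta=0$ solves (1.1).
* **(H2)** If $y_0=0$, then $m$ and $W$ are smooth in $y^2$ near the center, and $W(0,\cdot)$ is isotropic.
* **(H3)** There are $m_\infty>0$, $\delta\in(0,\frac12]$ and an isotropic $W^\infty$ with $W^\infty_{\alpha\alpha}>0$ such that $m-m_\infty$ and $W-W^\infty$ are $O(y^{-\delta})$ at infinity. The same holds for their derivatives with respect to $y\partial_y,\partial_\alpha,\partial_\beta$.

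Set $\nu=W^\infty_{\alpha\alpha\alpha}(0,0)$. The *null condition* is $\nu=0$.

For fluids with specific internal energy $\mathfrak e(y,v)$ and pressure $p=-\partial_v\mathfrak e$, we have, up to the normalization,
$$
W=m\,\mathfrak e\Big(y,\frac{(1+\alpha)(1+\beta)^2}{m}\Big)-\frac{m\,\mu(y)}{y(1+\beta)},\qquad S_i=\sigma_i(y_i+\eta)^2. \tag{1.2}
$$
Here $\sigma_i$ is the surface tension, and $\mu(y)$ is Newton's constant times the mass attracting the shell $y$. Then (1.1) is the compressible Euler or Euler–Poisson system in Lagrangian form, with the Young–Laplace law on each interface.

We shall use the unknowns
$$
\psi=y\eta,\qquad U=(U_1,U_2)=\Big(\frac{\psi_y}y,\frac\psi{y^2}\Big)=(\alpha+\beta,\beta).
$$
Let $a,a_1,a_2$ be the values of $W_{\alpha\alpha},W_{\alpha\beta},W_{\beta\beta}$ at $(y,0,0)$. Taylor expansion and integration by parts give
$$
\mathcal V(\psi)=\frac12Q(\psi)+\int y^2\Phi(y,U)dy+\sum_i\Sigma_i(\psi(y_i)), \tag{1.3}
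$$
where $\Phi$ and $\Sigma_i$ vanish to third order at $0$, and
$$
Q(\psi)=\int(a\psi_y^2+q\psi^2)dy+\sum_is_i\psi(y_i)^2,
$$
$$
q=\frac{a_2-a_1}{y^2}-\frac{(a_1-a)'}y,\qquad s_i=\frac{S_i''(0)}{y_i^2}-\frac{[a_1-a]_i}{y_i}.
$$
Subscripts on $\Phi$ denote derivatives in $U$. System (1.1) becomes
$$
m\psi_{tt}=P_y-q\psi-\Phi_2,\qquad P=a\psi_y+y\Phi_1,\qquad [P]_i=s_i\psi+\Sigma_i'(\psi). \tag{1.4}
$$

### 1.2. Observation from the linearized problem

Consider a ball of uniform fluid inside another uniform fluid. A short wave in the ball loses a fixed fraction of its energy at each reflection. This suggests that it escapes before it can steepen. The ball, however, has infinitely many modes. Near a degenerate minimum one mode has no linear restoring force, so we cannot expect the displacement to be square integrable in time.

Outside the ball, let $\varphi$ be the velocity potential and $c_0$ the sound speed. The waves $(\partial_y\pm c_0^{-1}\partial_t)(y\varphi)$ are constant along characteristics. Therefore the energy bounds the $L^2_t$ norm of the pressure on every outer sphere, whatever happens inside. The pressure does not detect the static displacement $\eta=y^{-2}$, but its gradient is the acceleration. This is why our estimates start at two time derivatives.

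### 1.3. Review of previous results on the energy criterion and on two-phase flows

For finitely many degrees of freedom, the Lagrange–Dirichlet theorem says that a strict local minimum of the potential energy is stable. Its continuum version, the energy criterion, is routinely used, but its justification is an old problem. See Knops–Wilkes [14], Ball–Marsden [3] and the questions on dynamics in Ball's list [2].

One obstruction is that the energy does not control the strain pointwise. Another is that smooth solutions break down: a bounded, genuinely nonlinear string does so after a time of order $1/\epsilon$ [13]. Potier-Ferry [20] justified the criterion for viscoelastic bodies with positive second variation. Greenberg and Li [8] showed that a damped boundary prevents breakdown of a string.

Without dissipation, long-time smooth solutions are known mainly near uniform states. For elastic waves, John [11] proved almost global existence, and Agemi [1] and Sideris [22] proved global existence under the null condition. Metcalfe and Thomases [19] treated a fixed obstacle. Godin [6, 7] obtained the corresponding results for radial gas flows.

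For two compressible inviscid fluids with surface tension, Stevens [23] proved short-time existence. Li and Sini [15] recently analysed the linearized bubble problem. Bonnor [4] and Ebert [5] found the stability threshold of a pressure-confined isothermal sphere by a static argument. Related work on isolated stars gives stability in an energy distance [21] or uses viscosity [17].

The closest work is that of Zou [24]. He proved almost global existence for a bubble of *uniform* pressure in a uniform liquid, where the interior reduces to a damped ordinary differential equation. We know of no earlier long-time result in which the inviscid interior has its own dynamics.

### 1.4. Statement of the main results

Let $X$ be the space with norm $\|\psi\|_X^2=\int(\psi_y^2+y^{-2}\psi^2)dy$. Formula (1.3) defines $\mathcal V$ for all $\psi\in X$ with $\|U\|_\infty$ small. Write $U^{(k)}=\partial_t^kU$ and
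$$
e_k=|\partial_t^{k+1}\psi|^2+|\partial_t^k\psi_y|^2+y^{-2}|\partial_t^k\psi|^2,\qquad E=\int\Big(\psi_t^2+\sum_{k=1}^5e_k\Big)dy,
$$
$$
M=\sum_{k=0}^3\sup_y\big(|U^{(k)}|+y^{1/2}|\partial_yU_2^{(k)}|\big),\qquad \mathcal N=\|\psi\|_X+E^{1/2}+M.
$$

**Definition 1.1.** The equilibrium is a *strict local minimum* if $\mathcal V(\psi)>0$ for all nonzero $\psi\in X$ with $\|U\|_\infty$ sufficiently small. It is *nondegenerate* if $Q>0$ on $X\setminus\{0\}$. It is *isolated* if $\mathcal V$ has no other critical point in $X$ with $\|U\|_\infty$ sufficiently small.

A function $\eta$ is *smooth* if it is $C^\infty$ on each closed layer and, when $y_0=0$, $\eta/y$ is smooth in $y^2$ near the center. Data are *admissible* if they are smooth, vanish for large $y$, and satisfy the compatibility conditions of (1.1) to all orders. Their *size* is $\epsilon=\mathcal N(0)$, with time derivatives computed from the equation.

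**Theorem 1.2 (Stability).** *Let the equilibrium be a strict local minimum. There are $\epsilon_0,\kappa,C>0$ and a function $\varrho$ with $\varrho(0+)=0$, all depending only on the medium, for which the following holds. Put $T_\epsilon=\exp(\kappa/\epsilon)$ if $\nu\ne0$, and $T_\epsilon=\infty$ if $\nu=0$.*

*(i) Admissible data of size $\epsilon\le\epsilon_0$ generate a unique smooth solution on $[0,T_\epsilon)$. It satisfies $\mathcal N(t)\le\varrho(\epsilon)$ and*
$$
\sup_{t<T_\epsilon}E(t)+\sup_{R\ge1}\frac1R\int_0^{T_\epsilon}\!\!\int_{y<R}\Big(\psi_{tt}^2+\sum_{k=2}^5e_k\Big)dy\,dt\le C\epsilon^2.
$$

*(ii) A nondegenerate equilibrium is an isolated strict local minimum. In this case $\mathcal N(t)\le C\epsilon$ and $\sum_i\int_0^{T_\epsilon}\eta(t,y_i)^2dt\le C\epsilon^2$.*

*(iii) If $\nu=0$ and the equilibrium is isolated, then $\sup_y(|\eta_t|+|\eta_y|+|\eta|/y)\to0$ as $t\to\infty$.*

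In the next two theorems, $\psi_1$ is smooth and compactly supported inside one layer. The data $(\psi,\psi_t)=(0,\lambda\psi_1)$ are then admissible, with size comparable to $\lambda$.

**Theorem 1.3 (Instability).** *Suppose that $Q$ takes a negative value. There are $\psi_1$ and $c_*,C>0$ such that, for all small $\lambda>0$, the solution with data $(0,\lambda\psi_1)$ stays smooth until a time $t\le C\log(1/\lambda)$ at which $\|\psi(t)\|_X\ge c_*$.*

**Theorem 1.4 (Optimality of the lifespan).** *Suppose that $\nu\ne0$. There are $\psi_1$ and $C$ such that, for all small $\lambda>0$, the smooth solution with data $(0,\lambda\psi_1)$ has lifespan at most $\exp(C/\lambda)$.*

Below, "stable" means that Theorem 1.2 applies with a nondegenerate equilibrium, and "unstable" means that Theorem 1.3 applies.

**Corollary 1.5 (Bubbles, Bonnor–Ebert spheres and cavities).**

*(i) Consider a ball of radius $R_0$ of uniform fluid, with density $m_-$ and sound speed $c_-$, in another uniform fluid. Assume surface tension $\sigma\ge0$ and no gravity. The ball is stable if $3m_-c_-^2R_0>2\sigma$, and unstable if $3m_-c_-^2R_0<2\sigma$.*

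*(ii) Let $\phi''+2\phi'/y=e^{-\phi}$ with $\phi(0)=\phi'(0)=0$, and let $R_B\approx6.45$ be the first zero of $2-e^\phi\phi'^2$. Consider the self-gravitating isothermal sphere $m=p=e^{-\phi}$, $y<R_0$, confined without surface tension by a uniform fluid on which gravity does not act. It is stable if $R_0<R_B$, and unstable if $R_0>R_B$.*

*(iii) An unstressed layered isotropic solid satisfying (H1)–(H3), with positive bulk and shear moduli (also at infinity) and $S_i=0$, is stable. It may have a traction-free cavity.*

### 1.5. Comments on the results

1. **Scope.** Theorem 1.2 justifies the energy criterion for spherical motions of unbounded media. We make no claim about nonradial perturbations, bounded bodies or solutions after shock formation. We also leave aside equilibria with $Q\ge0$ that are not strict minima.

2. **The inner layers.** They need no null condition and no smallness or monotonicity of their coefficients. For example, a polytropic gas bubble in a Chaplygin fluid that satisfies the stability condition of Corollary 1.5(i) never forms a shock from small data.

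3. **The data.** The size $\epsilon$ contains no weight that grows at infinity, and no constant depends on the support of the data.

4. **Comparison with [24].** The uniform-pressure bubble is the case $y_0>0$, $n=0$, with the energy of the gas included in $S_0$. There we need neither the weighted assumption nor the distinct-root assumption of [24]. On the other hand, we use more derivatives and do not obtain pointwise decay rates.

### 1.6. Strategy of the proof

1. **Bootstrap.** Conservation of energy and minimality control $\psi$ in $X$ and $\psi_t$ in $L^2$. For the higher energies we need space-time bounds. We prove them only for two or more time derivatives. Products of first derivatives are handled by a Gagliardo–Nirenberg inequality in time.

2. **The Keel–Smith–Sogge (KSS) estimate.** We join the multiplier of [18], which yields the estimate of [12], to the exponential weight familiar from one-dimensional control theory. As in [24], the bad boundary term at each order is a good term at the previous order. Only the acceleration remains.

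3. **Pressure waves.** Near infinity the decaying static solutions form a field of extremals in the sense of Weierstrass. Measuring $\psi$ against this field gives a nonlinear pressure. A Darboux-type transformation then yields two transport equations with integrable coupling.

4. **Closing.** Integration along characteristics bounds the acceleration but loses derivatives, which the KSS estimate recovers. This coupling is the idea taken from [24].

### 1.7. Organization of the sections

Section 2 contains the local theory, and Section 3 sets up the bootstrap. The KSS estimate is proved in Section 4. The pressure waves are constructed in Section 5 and estimated in Section 6. Section 7 proves Theorem 1.2, and Section 8 proves the remaining statements.

## 2. Local existence and energy estimate

Implicit constants depend only on the medium. For an isotropic function, differentiation along $\alpha=\beta$ gives $a_2-a_1=2a$. Hence $m\simeq a\simeq1$ and
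$$
|m'|+|a'|\lesssim(1+y)^{-1-\delta},\qquad |(y\partial_y)^j(y^2q-2a)|\lesssim\min(y^2,y^{-\delta}),\quad j=0,1. \tag{2.1}
$$
Let $Q_0(z)=\int a(z_y^2+2z^2/y^2)dy$. By (2.1), $Q-Q_0$ is weakly sequentially continuous on $X$, and
$$
\|z\|_X^2\lesssim Q(z)+C\|z\|_{L^2}^2. \tag{2.2}
$$

Put $A=a+\Phi_{11}=W_{\alpha\alpha}$. Since $y\partial_yU=(\psi_{yy}-U_1,\,U_1-2U_2)$, equation (1.4) reads
$$
\psi_{yy}=\frac mA\psi_{tt}+\frac{q\psi-a'\psi_y}a+G(y,U). \tag{2.3}
$$
Here $G$ vanishes to second order at $U=0$, and its $U$-derivatives are bounded uniformly in $y$.

If $y_0=0$, let $\zeta=U_2=\eta/y$ and $\Delta_5=\partial_y^2+\frac4y\partial_y$. Then $\alpha-\beta=y\zeta_y$, and (1.1) gives
$$
m\zeta_{tt}=A\Delta_5\zeta+\frac{W_{\alpha y}}y+\frac{(W_{\alpha\beta}-2W_{\alpha\alpha})(\alpha-\beta)+2W_\alpha-W_\beta}{y^2}.
$$
By (H2), the last numerator at $y=0$ vanishes to second order on $\alpha=\beta$. Near the center we therefore have
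$$
\Delta_5\zeta=D_0\zeta_{tt}+D_1\zeta_y^2+D_2, \tag{2.4}
$$
where the $D_l$ are smooth functions of $(y^2,\zeta,y\zeta_y)$, with $D_0>0$ and $D_2(y^2,0,0)=0$.

**Proposition 2.1 (Local existence).** *Admissible data with small $\|U\|_\infty$ generate a unique local smooth solution, which has finite propagation speed. It can be continued as long as $\|U\|_\infty$ stays small and the $C^2$ norms of $\zeta$ near the center and of $\psi$ elsewhere stay bounded.*

*Proof.* By finite propagation speed the statement is local in $y$, and it reduces to two classical results.

Near the center, (2.4) is a smooth, rotation invariant quasilinear wave equation on $\mathbb R^{1+5}$. Such an equation has a unique smooth solution, which persists while its $C^2$ norm is bounded [10, Theorem 6.4.11].

Elsewhere, $(\psi,\psi_t,\psi_y)$ solves a one-dimensional hyperbolic system. At an interface we reflect one side onto the other. The conditions on $[\psi_t]$ and $[P]$ can be solved for the waves leaving the interface, because their determinant is a nonzero multiple of the sum of the two impedances $\sqrt{mA}$. A cavity wall is treated in the same way. Such a mixed problem has a unique $C^1$ solution for a time determined by the $C^1$ norm of the data, and the solution is smooth for smooth compatible data [16]. ∎

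**Lemma 2.2 (Pointwise bounds).** *There is $\theta_0>0$ such that $\mathcal N\le\theta_0$ implies $M\lesssim\|\psi\|_X+E^{1/2}$ and*
$$
|U^{(j)}|\lesssim\frac{\mathcal N}{1+y}\quad(0\le j\le3),\qquad |U_2|\lesssim\frac{\mathcal N}{(1+y)^{3/2}},\qquad |\partial_t^j\psi|\le E^{1/2}\quad(1\le j\le5). \tag{2.5}
$$
*Moreover, $|U^{(j)}|\lesssim E^{1/2}/y$ for $y\ge1$ and $1\le j\le3$, and the $C^2$ norms in Proposition 2.1 are bounded on bounded sets.*

*Proof.* Write $\mathcal N_0=\|\psi\|_X+E^{1/2}$. The inequalities $z^2\lesssim y\|z\|_X^2$ and $z^2\le\|z\|_{L^2}^2+\|z_y\|_{L^2}^2$ bound $\psi$ and its time derivatives.

For $j\le3$, equation (2.3) gives
$$
|\partial_t^j\psi_{yy}|\lesssim\sum_{l\le j}\big(|\partial_t^{l+2}\psi|+|U^{(l)}|\big),
$$
and the term $|U|$ is absent if $j\ge1$. Sobolev's inequality on each layer now proves all the claims for $y\ge y_*$, for any fixed $y_*>0$.

Suppose $y_0=0$, and let $M_*=\sum_{k\le3}\sup_{y\le y_*}(|\partial_t^k\zeta|+y^{1/2}|\partial_t^k\zeta_y|)$. We have $|\partial_t^j\zeta|\lesssim\mathcal N_0y^{-3/2}$ for $j\le5$. Thus (2.4) gives
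$$
|\Delta_5\partial_t^k\zeta|\lesssim\mathcal N_0y^{-3/2}+M_*y^{-1},\qquad k\le3.
$$
The formula $y^4z_y=\int_0^ys^4\Delta_5z\,ds$ yields $|\partial_t^k\zeta_y|\lesssim\mathcal N_0y^{-1/2}+M_*$. Integrating from $y_*$, we obtain $M_*\le C(y_*)\mathcal N_0+Cy_*^{1/2}M_*$. So $M_*\lesssim\mathcal N_0$ for a small fixed $y_*$. This proves the stated bounds, since $U=(2\zeta+y\zeta_y,\zeta)$.

Finally, (2.4) now gives $|\Delta_5\zeta|+|\Delta_5\zeta_t|\lesssim1/y$, so $\zeta_y$ and $\zeta_{ty}$ are bounded. Then $\Delta_5\zeta$ is bounded, and hence so are $\zeta_y/y$ and $\zeta_{yy}$. ∎

The total energy $\frac12\int m\psi_t^2dy+\mathcal V(\psi)$ is conserved. For the higher energies, let $\mathcal T_k$ denote any fixed linear combination of the vectors
$$
\nabla^{r+1}\Phi\big(U^{(j_1)},\dots,U^{(j_r)},\,\cdot\,\big),\qquad r\ge2,\quad 1\le j_l\le k,\quad \sum_lj_l=k+1. \tag{2.6}
$$
Let $\mathcal S_{k,i}$ denote the analogous expressions formed from $\Sigma_i$ and $\partial_t^j\psi(y_i)$. For $k\le5$, at most one index $j_l$ exceeds $3$.

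**Lemma 2.3 (Energy estimate).** *If $\mathcal N\le\theta_0$ on $[0,t]$, then for $1\le k\le5$,*
$$
\begin{aligned}
\int e_k(t)dy\lesssim{}&E(0)+\mathcal N(t)E(t)+\|\partial_t^k\psi(t)\|_{L^2}^2\\
&+\int_0^t\Big(\int y^2|\mathcal T_k\cdot U^{(k)}|dy+\sum_i|\mathcal S_{k,i}\,\partial_t^k\psi(y_i)|\Big)dt'.
\end{aligned} \tag{2.7}
$$

*Proof.* Let $z=\partial_t^k\psi$. Differentiate (1.4) $k$ times and test with $z_t$:
$$
\frac12\frac d{dt}\Big(\int mz_t^2dy+Q(z)\Big)=-\int y^2\partial_t^k(\nabla\Phi)\cdot U^{(k+1)}dy-\sum_i\partial_t^k(\Sigma_i')\,z_t(y_i).
$$
Since $\partial_t^{k+1}\nabla\Phi=\nabla^2\Phi\,U^{(k+1)}+\mathcal T_k$, we have
$$
\partial_t^k(\nabla\Phi)\cdot U^{(k+1)}=\partial_t\Big(\partial_t^k(\nabla\Phi)\cdot U^{(k)}-\tfrac12\nabla^2\Phi(U^{(k)},U^{(k)})\Big)+\mathcal T_k\cdot U^{(k)}.
$$
By (2.5), the integral of the bracket against $y^2dy$ is $O(\mathcal NE)$. The surface terms obey the same identity. Integrate in time and use (2.2). ∎

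## 3. Setup of the bootstrap

In Sections 3–7 the equilibrium is a strict local minimum. We fix a large $Y>\max(1,y_n)$, depending only on the medium. In particular, $y^2q\simeq1$ for $y\ge Y$.

**Lemma 3.1 (Static solutions near infinity).** *The equation $(ah')'=qh$ has a positive solution on $[Y,\infty)$ with*
$$
h=y^{-1}(1+O(y^{-\delta})),\qquad h'=-y^{-2}(1+O(y^{-\delta})). \tag{3.1}
$$
*There are also $\theta_1>0$ and a smooth function $\Psi(y,\xi)$, defined for $y\ge Y$ and $|\xi|\le\theta_1y^3$, such that each $\Psi(\cdot,\xi)$ is a static solution of (2.3). It satisfies $\Psi(y,0)=0$ and*
$$
|\Psi_\xi-h|+y|\Psi_{y\xi}-h'|\lesssim|\xi|y^{-4},\qquad |\Psi_{\xi\xi}|\lesssim y^{-4}. \tag{3.2}
$$

*Proof.* By (2.1), the linear equation has the form $h''-2h/y^2=O(y^{-2-\delta})h+O(y^{-1-\delta})h'$. Variation of constants from infinity, with the solutions $y^{-1}$ and $y^2$, gives (3.1).

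Let $\hat h=h\int_Y^y(ah^2)^{-1}ds$ and $\mathcal G(y,s)=h(y)\hat h(s)-\hat h(y)h(s)$. Then $|\mathcal G|+y|\mathcal G_y|\lesssim s^2/y$ for $s\ge y$. Static solutions are obtained from
$$
\Psi(y)=\xi h(y)+\int_y^\infty\mathcal G(y,s)\,a(s)\,G\Big(s,\frac{\Psi'}s,\frac\Psi{s^2}\Big)ds.
$$
On $[y',\infty)$ use the norm $\sup(y|\Psi|+y^2|\Psi'|)$. On a ball of radius $C|\xi|$, the integral is $O(\xi^2y^{-4})$ and has Lipschitz constant $O(|\xi|y'^{-3})$. Hence there is a unique fixed point in this ball for $|\xi|\le\theta_1y'^3$. It depends smoothly on $\xi$, and differentiating the integral equation once and twice gives (3.2). ∎

We take $\theta_1$ small enough that $\Psi_\xi\simeq1/y$.

**Lemma 3.2 (Potential well).** *Let $\theta$ be small. If $\|\psi_l\|_X\le\theta$, the corresponding strains satisfy $\|U\|_\infty\le\theta$, and $\mathcal V(\psi_l)\to0$, then $\|\psi_l\|_X\to0$.*

*Proof.* On the closed convex set $\|U\|_\infty\le\theta$, the functional $\mathcal V_0=\frac12Q_0+\int y^2\Phi\,dy$ is continuous, convex and comparable to $\|\cdot\|_X^2$. The difference $\mathcal V-\mathcal V_0$ is weakly sequentially continuous. So every weak limit $\psi$ of a subsequence has $\mathcal V(\psi)\le0$, and thus $\psi=0$. It follows that $\mathcal V_0(\psi_l)\to0$. ∎

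Let $\theta\le\theta_0$ be small and $B\ge2$ large. Implicit constants below do not depend on $\theta$, $B$, $\epsilon$ or $T$. We assume that on $[0,T]$
$$
\mathcal N\le\theta,\qquad E\le B^2\epsilon^2,\qquad |\nu|B\epsilon\log(2+T)\le\theta. \tag{3.3}
$$
Define
$$
\mathcal E=\sup_{[0,T]}E,\qquad \mathcal K=\sup_{R\ge1}\frac1R\int_0^T\!\!\int_{y<R}\Big(\psi_{tt}^2+\sum_{k=2}^5e_k\Big)dy\,dt,
$$
$$
\omega(y)=\frac{|\nu|B\epsilon}{1+y}+\frac\theta{(1+y)^{1+\delta}}.
$$
For $y\ge Y$, define $\xi(t,y)$ by $\psi=\Psi(y,\xi)$. Then $|\xi|\simeq y^3|U_2|$. Let $\bar\psi$ equal $\psi$ for $y\le Y$ and $\Psi(y,\xi(t,Y))$ for $y\ge Y$.

**Lemma 3.3 (Consequences of minimality).** *On $[0,T]$,*
$$
0\le\mathcal V(\psi)\lesssim\epsilon^2,\qquad \|\psi_t\|_{L^2}+\|\psi-\bar\psi\|_X\lesssim\epsilon,\qquad |\nu||U^{(j)}|\lesssim\omega\quad(0\le j\le3). \tag{3.4}
$$

*Proof.* Both $\psi$ and $\bar\psi$ have strain $O(\theta)$, so both have nonnegative potential energy. Conservation of energy then bounds $\mathcal V(\psi)$ and $\psi_t$.

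For $y\ge Y$, the integrand of (1.3) is uniformly convex in $(\psi_y,\psi/y)$. The function $\bar\psi$ solves its Euler–Lagrange equation and agrees with $\psi$ at $Y$. Therefore
$$
\|\psi-\bar\psi\|_X^2\lesssim\mathcal V(\psi)-\mathcal V(\bar\psi)\lesssim\epsilon^2.
$$
The $X$-norm of $\psi$ on $(y,\infty)$ is thus $O(\epsilon+\theta y^{-3/2})$. By (2.3) and Sobolev's inequality, $|\psi_y|\lesssim B\epsilon+\theta y^{-3/2}$ for $y\ge Y$. Together with Lemma 2.2, this proves the last bound. ∎

We measure the nonlinear terms by the densities
$$
d=\psi_{tt}^2+\sum_{k=2}^5e_k+\frac{y^2(1+y)^2}{\theta^2}|U_t|^4,\qquad d_i=\Big(\sum_{k=2}^5|\partial_t^k\psi|^2+\frac{\psi_t^4}{\theta^2}\Big)\Big|_{y=y_i}.
$$
For any smooth function $f(t)$, integration by parts gives
$$
\int_0^Tf_t^4dt\le9\sup_tf^2\int_0^Tf_{tt}^2dt+2\big|[ff_t^3]_0^T\big|. \tag{3.5}
$$
Apply this to the components of $U$ and use (2.5). Since also $\int d\,dy\lesssim E$, we obtain
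$$
\int_0^T\!\!\int_{y<R}d\,dy\,dt\lesssim\min(R,1+T)(\mathcal E+\mathcal K)\quad(R\ge1),\qquad \int_0^Td_i\,dt\lesssim\mathcal E+\mathcal K. \tag{3.6}
$$
Summing over dyadic $R$ and using (3.3) gives
$$
\int_0^T\!\!\int\omega d\,dy\,dt\lesssim\theta(\mathcal E+\mathcal K),\qquad \int\omega\Big(\int_0^Td\,dt\Big)^{1/2}dy\lesssim\theta(\mathcal E+\mathcal K)^{1/2}. \tag{3.7}
$$

**Lemma 3.4 (Nonlinear terms).** *For $2\le k\le5$,*
$$
y|\partial_t^k\nabla\Phi|+y|\mathcal T_k|\lesssim\frac{\theta d^{1/2}}{1+y},\qquad y|(\mathcal T_k)_1|\lesssim\omega d^{1/2},\qquad y^2|\mathcal T_k\cdot U^{(k)}|\lesssim\omega d,
$$
$$
|\partial_t^k\Sigma_i'|+|\mathcal S_{k,i}|\lesssim\theta d_i^{1/2},\qquad |A-a|+\frac y{1+y}|\partial_y(A-a)|\lesssim\omega.
$$

*Proof.* We have $y|U^{(j)}|\le d^{1/2}$ for $2\le j\le5$, and $y|U_t|^2\le\theta(1+y)^{-1}d^{1/2}$. Consider a product of $r\ge2$ factors $U^{(j)}$ with $1\le j\le5$, at most one of which has $j>3$. By (2.5), $y$ times this product is $O\big((\theta/(1+y))^{r-1}d^{1/2}\big)$. Since $\nabla^2\Phi=O(|U|)$, the first bound follows. The surface bound is proved in the same way.

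For the second bound, the terms of (2.6) with $r\ge3$ are already acceptable. If $r=2$, order the indices so that $1\le j_1\le3$ and $j_2\ge2$. A factor $U_2$ gains a power of $y$, because
$$
|U_2^{(j)}|\lesssim\frac\theta{(1+y)^2}\quad(1\le j\le3),\qquad y|U_2^{(j)}|\lesssim\frac{d^{1/2}}{1+y}\quad(2\le j\le5). \tag{3.8}
$$
The only other term is $\Phi_{111}U_1^{(j_1)}U_1^{(j_2)}$. Here $\Phi_{111}=\nu+O((1+y)^{-\delta})$, so (3.4) applies. The third bound follows from the first two and (3.8).

Finally,
$$
A-a=\nu U_1+O\big((1+y)^{-\delta}|U|+|U_2|\big),\qquad y\partial_y(A-a)=\Phi_{111}\psi_{yy}+O(|U|).
$$
Use (2.5), (3.4) and the bound $|\psi_{yy}|\lesssim B\epsilon+|U|$, together with $|\psi_{yy}|\lesssim\theta$. Both of these follow from (2.3). ∎

**Proposition 3.5.** $\ \mathcal E\lesssim\epsilon^2+\theta\mathcal K$.

*Proof.* Apply (2.7) successively for $k=2,\dots,5$. By Lemma 3.4, (3.6) and (3.7),
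$$
\sum_{k=2}^5\int e_k\,dy\lesssim\epsilon^2+\|\psi_{tt}\|_{L^2}^2+\theta(\mathcal E+\mathcal K).
$$
For $0<\tau\le1$, we have $\|\psi_{tt}(t)\|_{L^2}\lesssim\epsilon/\tau+\tau\mathcal E^{1/2}$. For $t\ge\tau$ this follows from (3.4) and Taylor's formula for $\psi_t$ on $[t-\tau,t]$. For $t<\tau$ it follows by integration from $0$.

Next, test the time derivative of (1.4) with $\psi_t$. By (2.2) and (3.4), $\|\psi_t\|_X^2\lesssim\epsilon^2+\epsilon\mathcal E^{1/2}$. Add these estimates, and take $\tau$ and $\theta$ small. ∎

## 4. KSS type estimate with lowest-order terms

The goal of this section is to bound $\mathcal K$ in terms of the acceleration outside $y=Y$. Set
$$
\mathcal L=\int_0^T\psi_{tt}(t,Y)^2dt+\sup_{R\ge Y}\frac1R\int_0^T\!\!\int_Y^R\psi_{tt}^2\,dy\,dt.
$$

**Proposition 4.1.** $\ \mathcal K\lesssim\mathcal E+\mathcal L$.

*Proof.* **Step 1.** Fix $2\le k\le5$, and put $z=\partial_t^k\psi$ and $\Pi=\partial_t^kP$. Then
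$$
\Pi_y=mz_{tt}+qz+\partial_t^k\Phi_2,\qquad \Pi_t=Az_{ty}+\mathcal R,\qquad \mathcal R=\Phi_{12}\frac{z_t}y+y(\mathcal T_k)_1.
$$
For a function $b(y)$, let $\mathcal F=\Pi^2+mAz_t^2+bz^2$. Direct differentiation gives
$$
\begin{aligned}
\partial_y\mathcal F-2\partial_t(mz_t\Pi)={}&(mA)_yz_t^2+b'z^2+2(aq+b)zz_y\\
&+2qz(\Pi-az_y)+2\Pi\,\partial_t^k\Phi_2-2mz_t\mathcal R.
\end{aligned}
$$
Suppose $0\le f\lesssim y/(1+y)$ and $|f'|\lesssim1/(1+y)$. Since $\Pi-az_y=y\partial_t^k\Phi_1$, Lemma 3.4 yields
$$
\partial_y(f\mathcal F)-2\partial_t(fmz_t\Pi)=\mathcal B+O(\omega d), \tag{4.1}
$$
where
$$
\mathcal B=f'a^2z_y^2+(fma)'z_t^2+(fb)'z^2+2f(aq+b)zz_y.
$$

**Step 2.** Fix $R\ge1$. We choose $f$ and $b$ piecewise.

* If $y_0=0$, take $f=y$ and $b=-aq$ on $(0,y_*)$. By (2.1), $\mathcal B\gtrsim e_k$ there when $y_*$ is small. If $y_0>0$, put $y_*=y_0$.
* On the $l$-th of the intervals into which the interfaces divide $(y_*,Y)$, take $f=C_le^{\Lambda y}$ and $b=1$. For large $\Lambda$ we have $\mathcal B\gtrsim e_k$.
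* On $(Y,\infty)$, take $b=-aq$ and
$$
f=C_\infty(1-y^{-\delta/2})\Big(1+\frac y{y+R}\Big).
$$
As $Y$ is large, $y^{-\delta/2}\lesssim yf'/f\le1$. Then (2.1) gives $(fma)'\gtrsim f'$ and $(fb)'\gtrsim y^{-3}$. Hence $\mathcal B\ge0$, and $\mathcal B\gtrsim e_k/R$ for $y\le R$.

The functions $z$ and $z_t$ are continuous, and $[\Pi]_i=s_iz+O(\theta d_i^{1/2})$. On the middle intervals, $\mathcal F$ is positive definite in $(\Pi,z_t,z)$. We can therefore choose the $C_l$ from left to right, and then $C_\infty$, independently of $R$, so that
$$
[f\mathcal F]\ge0\ \text{ at }y_*,\qquad [f\mathcal F]_i\ge-C\theta^2d_i,\qquad [f\mathcal F]\ge z_t^2-Cz^2\ \text{ at }Y.
$$

**Step 3.** Integrate (4.1). The flux $f\mathcal F$ vanishes at the center and for large $y$, and $|\int fmz_t\Pi\,dy|\lesssim E$. By (3.6) and (3.7),
$$
\frac1R\int_0^T\!\!\int_{y<R}e_k\,dy\,dt+\int_0^T|\partial_t^{k+1}\psi(t,Y)|^2dt\lesssim\mathcal E+\theta\mathcal K+\int_0^T|\partial_t^k\psi(t,Y)|^2dt.
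$$
For $k\ge3$, the last term is bounded by the left side at order $k-1$. For $k=2$, it is at most $\mathcal L$. Also $\psi_{tt}^2\lesssim e_2$ for $y\le Y$. Hence $\mathcal K\lesssim\mathcal E+\theta\mathcal K+\mathcal L$, and the middle term is absorbed. ∎

## 5. Derivation of the pressure wave system

From now until the end of Section 6, $y\ge Y$. Define the nonlinear pressure
$$
\pi=ah^2\xi_y.
$$
It vanishes identically on each static solution of Lemma 3.1.

Insert $\psi=\Psi(y,\xi)$ in (2.3), and subtract the static equation evaluated at $\xi=\xi(t,y)$. Since $\psi_y-\Psi_y=\Psi_\xi\xi_y$ and $|\Psi_y|\lesssim y|U_2|$, we obtain
$$
\Psi_\xi\xi_{yy}+2\Psi_{y\xi}\xi_y+\Psi_{\xi\xi}\xi_y^2=\frac mA\psi_{tt}-\Big(\frac{a'}a+O\Big(\frac{|U|}y\Big)\Big)\Psi_\xi\xi_y.
$$
By (3.2) and $|\xi_y|\lesssim y^2|U|$, both $\Psi_{y\xi}/\Psi_\xi-h'/h$ and $\Psi_{\xi\xi}\xi_y/\Psi_\xi$ are $O(|U|/y)$. Multiplying by $ah^2/\Psi_\xi$ gives
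$$
\pi_y=\frac{amh^2}{A\Psi_\xi}\,\psi_{tt}+O\Big(\frac{|U||\pi|}y\Big). \tag{5.1}
$$
Next, $\psi_{tt}/\Psi_\xi=\xi_{tt}+O(\psi_t^2/y)$ and $|A-a|\lesssim\omega$. Therefore
$$
mh^2\xi_{tt}=\pi_y+hH,\qquad |H|\lesssim|U||\pi|+\omega|\psi_{tt}|+y^{-2}\psi_t^2. \tag{5.2}
$$

Introduce
$$
g=\int_y^\infty mh^2ds,\qquad u=g\xi_t-\int_y^\infty mh^2\xi_t\,ds,\qquad v=\frac\pi g,\qquad I=\int_y^\infty hH\,ds.
$$
Then $u_y=g\xi_{ty}$, and (5.2) gives $u_t=g\xi_{tt}+\pi-I$. It follows that
$$
u_y=\frac{g^2}{ah^2}v_t,\qquad v_y=\frac{mh^2}{g^2}u_t+F,\qquad F=\frac{mh^2}{g^2}I-\frac hgH.
$$
Set $c_0=\sqrt{a/m}$ and $Z=g^2/(h^2\sqrt{ma})$. The backward and forward waves $w_B=u+Zv$ and $w_F=u-Zv$ satisfy
$$
(\partial_y-c_0^{-1}\partial_t)w_B=Z'v+ZF,\qquad (\partial_y+c_0^{-1}\partial_t)w_F=-Z'v-ZF. \tag{5.3}
$$
By (3.1), $g=m_\infty y^{-1}(1+O(y^{-\delta}))$, and so $g'/g-h'/h=O(y^{-1-\delta})$. Hence
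$$
Z\simeq1,\qquad |Z'|\lesssim y^{-1-\delta}. \tag{5.4}
$$

## 6. The analysis of the pressure waves

**Proposition 6.1.** *Let $\mathcal W(y)=\|w_B(\cdot,y)\|_{L^2(0,T)}+\|w_F(\cdot,y)\|_{L^2(0,T)}$. Then*
$$
\sup_{y\ge Y}\mathcal W(y)\lesssim\epsilon+\theta(\mathcal E+\mathcal K)^{1/2}. \tag{6.1}
$$
*Moreover, for every $0<\ell\le1$,*
$$
\mathcal L\lesssim\ell^{-2}\big(\epsilon^2+\theta^2(\mathcal E+\mathcal K)\big)+\ell\,\mathcal K. \tag{6.2}
$$

*Proof.* **Step 1: fixed times.** We have $|\xi_t|\simeq y|\psi_t|$. Hardy's inequality therefore gives $\|u\|_{L^2}\lesssim\|\psi_t\|_{L^2}$. By (3.2),
$$
|v|\simeq|\psi_y-\Psi_y(y,\xi)|\lesssim|\psi_y-\bar\psi_y|+|\psi-\bar\psi|/y.
$$
Thus (3.4) implies
$$
\|w_B(t)\|_{L^2(Y,\infty)}+\|w_F(t)\|_{L^2(Y,\infty)}\lesssim\epsilon,\qquad 0\le t\le T. \tag{6.3}
$$

**Step 2: characteristics.** From $(t,y)$, follow the characteristics of (5.3) in the direction of increasing radius $s$. Their time coordinates are $t\mp\int_y^sc_0^{-1}$. The backward one ends on $t=0$, and the forward one on $t=T$. In both cases, the radius of the endpoint is a function of $t$ whose derivative has modulus comparable to $1$.

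Integrate (5.3) along these curves and take the $L^2_t$ norm. By (5.4), (6.3) and Minkowski's inequality,
$$
\mathcal W(y)\lesssim\epsilon+\int_y^\infty\big(s^{-1-\delta}\mathcal W(s)+\|F(\cdot,s)\|_{L^2_t}\big)ds.
$$
Since $h\lesssim1/y$, Fubini's theorem allows us to replace $F$ by $H$ in this integral.

Apply (3.5) to $\psi$, using $|\psi|\lesssim\theta s^{1/2}$ and (2.5). This gives $\|\psi_t^2\|_{L^2_t}\lesssim\theta s^{1/2}(\|\psi_{tt}\|_{L^2_t}+\mathcal E^{1/2})$. So (5.2) yields
$$
\|H(\cdot,s)\|_{L^2_t}\lesssim\theta s^{-2}\mathcal W(s)+\omega(s)\|\psi_{tt}(\cdot,s)\|_{L^2_t}+\theta s^{-3/2}\mathcal E^{1/2}.
$$
The function $\mathcal W$ vanishes for large $y$. Estimate (6.1) now follows from (3.7) and Gronwall's inequality.

**Step 3: the acceleration.** In (5.1), the coefficient of $\psi_{tt}$ is positive and comparable to $1/y$, and $|\pi|\simeq|v|/y$. Integrate (5.1) over $[y,y+\ell]$ and apply the mean value theorem for integrals. We get
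$$
|\psi_{tt}(t,y)|\lesssim\frac1\ell\Big(|v(t,y)|+|v(t,y+\ell)|+\int_y^{y+\ell}|v|\,ds\Big)+\int_y^{y+\ell}|\psi_{tty}|\,ds.
$$
Consequently,
$$
\int_0^T\psi_{tt}(t,y)^2dt\lesssim\ell^{-2}\sup\mathcal W^2+\ell\int_0^T\!\!\int_y^{y+\ell}e_2\,ds\,dt.
$$
Take $y=Y$, and also average over $Y<y<R$. With (6.1), this proves (6.2). ∎

## 7. Closing the bootstrap

### 7.1. Proof of Theorem 1.2(i)

Insert (6.2) in Proposition 4.1. Choosing first $\ell$ and then $\theta$ small gives $\mathcal K\lesssim\epsilon^2+\mathcal E$. By Proposition 3.5, after decreasing $\theta$ once more,
$$
\mathcal E+\mathcal K\le C_*\epsilon^2, \tag{7.1}
$$
with $C_*$ independent of $B$. Fix this $\theta$, and fix $B^2=2C_*+4$.

Lemma 3.2 and (3.4) show that $\|\psi(t)\|_X\to0$ as $\epsilon\to0$, uniformly in $t$ and in the data. Lemma 2.2 and (7.1) then give $\mathcal N\le\varrho(\epsilon)$, where $\varrho(0+)=0$. For small $\epsilon_0$, the first two bounds of (3.3) are thus strictly improved.

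If $\nu=0$, the third bound holds for every $T$. Otherwise it holds for $T\le\exp(\kappa/\epsilon)$, with $\kappa=\theta/(2B|\nu|)$ and $\epsilon_0$ small. Continuity, Lemma 2.2 and Proposition 2.1 complete the proof. ∎

### 7.2. Proof of Theorem 1.2(ii)

Since $Q-Q_0$ is weakly sequentially continuous, the argument of Lemma 3.2 shows that $Q>0$ implies $Q\gtrsim\|\cdot\|_X^2$. For small strain, both $\mathcal V(\psi)$ and $\mathcal V'(\psi)\psi$ are then comparable to $\|\psi\|_X^2$. So the equilibrium is an isolated strict local minimum. By (3.4), (7.1) and Lemma 2.2, $\mathcal N\lesssim\epsilon$.

Let $\hat\psi$ equal $\psi$ for $y\le Y$ and $\psi(Y)h/h(Y)$ for $y\ge Y$. The region $y>Y$ contributes $-(ah'/h)(Y)\psi(Y)^2$ to $Q(\hat\psi)$. At $y=Y$, (3.2) gives
$$
P=\frac{ah'}h\psi+O(\epsilon|\psi|+|\pi|).
$$
Testing (1.4) with $\psi$ on $(y_0,Y)$ therefore yields
$$
Q(\hat\psi)\lesssim\epsilon\|\hat\psi\|_X^2+\big(\|\psi_{tt}\|_{L^2(y_0,Y)}+|\pi(Y)|\big)\|\hat\psi\|_X.
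$$
By (6.1) and (7.1), $\int_0^T\|\hat\psi\|_X^2dt\lesssim\epsilon^2$. This bounds the displacements of the interfaces. ∎

### 7.3. Proof of Theorem 1.2(iii)

For each $R$, the function $\int_{y<R}\psi_{tt}^2dy$ and its derivative are integrable on $(0,\infty)$. Hence $\psi_{tt}\to0$ in $L^2(y_0,R)$. Since $\psi$ is bounded in this space, Taylor's formula on long time intervals shows that $\psi_t\to0$ there as well.

By Lemma 2.2, $U(t)$ and $\eta_t(t)$ are equicontinuous on each layer and uniformly $O((1+y)^{-1})$. So $\eta_t\to0$ uniformly, and $U(t)$ is precompact in the uniform norm. Any limit point is the strain of a critical point of $\mathcal V$ in $X$ with $\|U\|_\infty\le\varrho(\epsilon)$. Since the equilibrium is isolated, this limit is zero. ∎

## 8. Instability, breakdown and examples

### 8.1. Proof of Theorem 1.3

We follow the scheme of Guo and Strauss [9]. Let $L$ be the self-adjoint operator on $L^2(m\,dy)$ defined by $Q$ on $X\cap L^2$. Its essential spectrum lies in $[0,\infty)$, because $Q-Q_0$ is form compact. So $L$ has a lowest eigenvalue $-\gamma^2<0$, with eigenfunction $\phi_0$. Choose $\psi_1$ with $\int m\psi_1\phi_0\,dy=1$.

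Suppose $\mathcal N$ stays small. The nonlinear part of (1.4) is then $O(\mathcal N^2)$ in the dual of the form domain. By the spectral theorem, $L^{-1/2}\sin(tL^{1/2})$ maps this dual to $L^2$ with norm $O(e^{\gamma t})$. Thus
$$
\big\|\psi(t)-\lambda L^{-1/2}\sin(tL^{1/2})\psi_1\big\|_{L^2}\lesssim\int_0^te^{\gamma(t-s)}\mathcal N(s)^2ds. \tag{8.1}
$$
Conservation of energy, (2.2), (2.7) and Lemma 2.2 give
$$
\mathcal N(t)^2\lesssim\lambda^2+\|\psi(t)\|_{L^2}^2+\int_0^t\mathcal N^3ds.
$$
Put $\Theta=\lambda e^{\gamma t}$. If $\mathcal N\le B\Theta$ up to time $t$, these inequalities imply $\mathcal N^2\le C(\Theta^2+B^3\Theta^3+B^4\Theta^4)$. Fix $B$ large. By continuity, the solution exists and satisfies $\mathcal N\le B\Theta$ until $\Theta$ reaches a small constant $\Theta_0$.

At that time, for small $\lambda$, (8.1) gives
$$
\int m\psi\phi_0\,dy\ge\frac\lambda\gamma\sinh\gamma t-CB^2\Theta_0^2\ge\frac{\Theta_0}{4\gamma}.
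$$
The left side equals $-\gamma^{-2}Q(\psi,\phi_0)$, which is $O(\|\psi\|_X)$. ∎

### 8.2. Proof of Theorem 1.4

We use the classical argument of crossing characteristics. Let $c=\sqrt{A/m}$ and
$$
r_\pm=\psi_t\mp y\int_0^{U_1}c(y,s,U_2)\,ds.
$$
For large $y$ and small $U$, equation (2.3) gives
$$
|(\partial_t\pm c\partial_y)r_\pm|\lesssim|U_2|+y^{-\delta}|U|+|U|^2+|U||\psi_t|/y. \tag{8.2}
$$
Take $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1=\chi(0)$. Let $\psi_1=-\operatorname{sgn}(\nu)\chi(y-Y_1)$, with $Y_1$ large, and suppose the solution is smooth on $[0,T]$.

The solution vanishes ahead of the outgoing characteristic $t_0(y)=\int_{Y_1+1}^yc_0^{-1}ds$. Let $t_1(y)$ be the outgoing characteristic from $(0,Y_1)$. The two curves cannot meet. Let $D$ be the region between them, with $0\le t\le T$.

Assume that $|r_\pm|\le2\lambda$ and $|\psi|\le\lambda y^{1/2}$ in $D$ up to some time. Then $|U|\lesssim\lambda/y$, so $t_1-t_0\lesssim1+\log y$. Integrating $\psi_t$ in time gives
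$$
|\psi|\le C\lambda(1+\log y)\le\tfrac12\lambda y^{1/2}.
$$
The right side of (8.2) is $O(\lambda y^{-1-\delta})$. So $r_\pm$ changes by at most $C\lambda Y_1^{-\delta}\le\lambda/4$ along its characteristic in $D$. Traced backward in time, that characteristic stays in $D$ until it reaches $t=0$ or $t=t_0(y)$. Both assumptions are thus improved, and they hold throughout $D$.

On $t=t_1(y)$ with $y\ge Y_1+1$, we obtain $|r_++\lambda\operatorname{sgn}\nu|+|r_-|\le\lambda/2$. Hence $\nu U_1\gtrsim\lambda/y$, and
$$
A-a=\nu U_1+O(\lambda y^{-1-\delta})\gtrsim\lambda/y.
$$
It follows that $(t_1-t_0)'=c^{-1}-c_0^{-1}\le-\lambda/(Cy)$. Since $t_1-t_0$ stays positive, $\log y\lesssim1/\lambda$ along the curve. Therefore $T\le\exp(C/\lambda)$. ∎

### 8.3. Proof of Corollary 1.5

Write $\operatorname{div}\eta=y^{-2}(y^2\eta)'$, and let $p$ be the equilibrium pressure. The quadratic part of $(1+\alpha)(1+\beta)^2$ is $y^{-2}(y\eta^2)'$. At equilibrium, $p'=-m\mu/y^2$ and $[p]=-2\sigma/R_0$. Expanding (1.2) and integrating by parts, we find
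$$
Q=\int\Big(mc_0^2(\operatorname{div}\eta)^2+\frac{4p'}y\eta^2\Big)y^2dy-2\sigma\eta(R_0)^2. \tag{8.3}
$$
In (i) and (ii), the region $y>R_0$ contributes a nonnegative amount. It contributes zero exactly when $\eta$ is a multiple of $y^{-2}$ there.

(i) By the Cauchy–Schwarz inequality, $\int_0^{R_0}(\operatorname{div}\eta)^2y^2dy\ge3R_0\eta(R_0)^2$, with equality for $\eta=y$. Both claims follow from (8.3).

(ii) Let $\eta_*=y-e^\phi\phi'$, the field generated by scaling. The equation for $\phi$ gives
$$
\operatorname{div}\eta_*=2-e^\phi\phi'^2,\qquad (m\operatorname{div}\eta_*)'=4p'\eta_*/y.
$$
If $R_0<R_B$, then $\operatorname{div}\eta_*>0$, and hence $\eta_*>0$, on $(0,R_0]$. Integration by parts shows that the inner part of (8.3) equals
$$
\int_0^{R_0}m\eta_*^2\big((\eta/\eta_*)'\big)^2y^2dy+\Big(my^2\frac{\operatorname{div}\eta_*}{\eta_*}\eta^2\Big)\Big|_{y=R_0}.
$$
Therefore $Q>0$. If $R_0>R_B$, take $\eta=\eta_*$ on $[0,R_B]$ and continue it by a multiple of $y^{-2}$. Then $Q=\int_{R_B}^{R_0}4p'y\eta^2dy<0$.

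(iii) Positive moduli make the Hessian of $W$ in $(\alpha,\beta)$ positive definite. Hence $Q>0$. ∎
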